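\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\Sym}{{\mathrm{Sym}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\inv}{^{-1}}

\begin{document}
\subjclass[2020]{Primary 14M25; Secondary 14F08, 19E08, 20C15}
\title[Toric varieties and permutation representations]
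{Toric varieties whose cohomology is not a permutation representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $G$ be a finite group of symmetries of a complete simplicial fan, and
let $X$ be the associated toric variety. If $X$ is smooth and projective,
$H^\bullet(X,\Q)$ is known to be a permutation representation of $G$.
By computing equivariant Euler characteristics, we show that neither
hypothesis can be removed. The same method produces a smooth complete toric
variety over $\Q$, of dimension $8$, whose geometric Grothendieck group is
not a permutation module, and which therefore has no full exceptional collection.
\end{abstract}

\maketitle

\section{Introduction}
Let $N$ be a lattice, $\Sigma$ a complete simplicial fan in $V=N\otimes\R$,
and $X_\Sigma$ the corresponding complex toric variety (see \cite{CLS}).
Let $G$ be a finite subgroup of $\mathrm{GL}(N)$ which preserves $\Sigma$.
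We write $\chi_\Sigma$ for the character of $G$ on the total cohomology
$H^\bullet(X_\Sigma,\Q)$. The action is called \emph{proper} if any element
which stabilises a cone fixes it pointwise. Equivalently, each fixed space
$V^g$ is a union of cones.

For a Weyl group acting on its fan of chambers, $\chi_\Sigma$ was studied in
\cite{procesi}, \cite{stembridge}, \cite{DL}, \cite{L}. Stembridge proved that
it is a permutation character, and recorded Stanley's question whether this
is so for every proper action \cite[Question 11.1]{stembridge}. Recently Gui,
Qin, Shen and Xiong \cite{GQSX} proved, without assuming properness, that
$\chi_\Sigma$ is a permutation character whenever $X_\Sigma$ is smooth and
projective.

There are integral and categorical forms of the question. For a smooth
projective toric variety over an arbitrary field, Merkurjev and Panin \cite{MP}
showed that the geometric Grothendieck group is a direct summand of a
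permutation module for the Galois group, and asked whether it is a permutation
module. Ballard, Duncan and McFaddin \cite{BDM} asked whether there is a full
exceptional collection, as there is over $\C$ by Kawamata's theorem
\cite{kawamata}. Positive results may be found in \cite{BDM}, \cite{CT} and, for
Fano varieties, in \cite{fano}.

In this paper we settle the problem of whether these three properties hold for
all smooth \emph{complete} toric varieties: none of them does. We also show that
the theorem of \cite{GQSX} fails for projective simplicial fans. We use the method
by which Henderson and Lehrer \cite{HL} computed the equivariant Euler
characteristic of a real Coxeter toric variety: regard a trace as the Euler
characteristic of a fixed-point set, and evaluate it one torus orbit at a time.
In our setting it gives the following formula (for graded versions, see
\cite{L} and \cite{gui}). Here $V_\sigma$ denotes the span of a cone $\sigma$.

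\begin{proposition}\label{trace}
For any $g\in G$,
$$
\chi_\Sigma(g)=\sum_{\substack{\sigma\in\Sigma\\ g\sigma=\sigma}}
\det(1-g\mid V/V_\sigma).
$$
The term indexed by $\sigma$ is positive if $V^g\subseteq V_\sigma$, and is
zero otherwise.
\end{proposition}
\begin{proof}
The odd rational cohomology of $X_\Sigma$ vanishes, so the Lefschetz formula
identifies $\chi_\Sigma(g)$ with the Euler characteristic of $X_\Sigma^g$.
This is the sum of the compact-supports Euler characteristics of the sets
$T_\sigma^g$, where $T_\sigma$ runs over the $g$-stable orbits. Now $T_\sigma$
is a torus with cocharacter lattice $N/(N\cap V_\sigma)$, and $T_\sigma^g$ is
the product of a finite group and a torus of dimension $\dim(V/V_\sigma)^g$.
It contributes zero unless it is finite, in which case its order is
$\det(1-g\mid V/V_\sigma)$.
\end{proof}

\begin{corollary}[\cite{stembridge}]\label{proper}
If the action is proper, and $f(g)$ is the number of cones of $\Sigma$ which
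span $V^g$, then $\chi_\Sigma(g)=f(g)\det(1-g\mid V/V^g)$.
\end{corollary}

Our strategy is to find elements whose traces force a certain set of points, in
any permutation basis, to be fixed by all of $G$, and then to find an element
whose trace is too small to accommodate them. In Section 2 this leads to the
following result.

\begin{theorem}\label{main}
There are pairs $(\Sigma,G)$ of each of the following kinds for which no
positive multiple of $\chi_\Sigma$ is a permutation character.
\begin{enumerate}
\item[(i)] $X_\Sigma$ is smooth and complete, and
$G=\PGL_3(\bbF_{27})\times\PGL_3(\bbF_{128})$.
\item[(ii)] $X_\Sigma$ is projective and simplicial of dimension $4$, and
$G=\Z/4\Z$.
\end{enumerate}
\end{theorem}

If one works over $\Z$, there are much smaller smooth examples, in which the action
is proper. We construct them in Section 3. As in \cite{BDM}, an exceptional
object over a non-closed field is allowed to have any division algebra as its
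endomorphism algebra.

\begin{theorem}\label{integral}
For every $d\geq4$ there is a smooth complete fan $\Sigma$ of dimension $2d$,
with a proper action of $\Sym_3$, having the following properties.
\begin{enumerate}
\item[(i)] $K_0(X_\Sigma)$ has no $\Z$-basis which is permuted by $\Sym_3$.
\item[(ii)] Let $k$ be a subfield of $\C$ which has a Galois extension with
group $\Sym_3$, for instance $k=\Q$. Then $X_\Sigma$ has a $k$-form which is a
smooth complete toric variety over $k$ (a scheme), and whose bounded derived
category has no full exceptional collection.
\end{enumerate}
\end{theorem}

\begin{remark}
The actions in Theorem \ref{main} are not proper, so Stanley's question in its
original form is not settled here. The varieties in Theorem \ref{integral} are
not projective (Remark \ref{nonproj}), so they have no bearing on the projective
case, for which the questions of \cite{MP} and \cite{BDM} were posed.
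\end{remark}

In Section 4, we compare these examples with some cases where $\chi_\Sigma$ is a
permutation character. In particular, we answer Stanley's question affirmatively
for cyclic groups and for reflection groups, with no assumption of smoothness or
projectivity.

\section{Proof of Theorem \ref{main}}

Let $S$ be a set with $n$ elements, let $N=\Z^S/\Z(1,\ldots,1)$, and let $e_a\in N$
be the image of the basis vector indexed by $a\in S$. Let $\CK$ be a family of
subsets of $S$, closed under taking subsets, with $\emptyset\in\CK$ and
$S\notin\CK$.

\begin{definition}
For $A\subset C\subseteq S$ with $A\in\CK$ and $C\notin\CK$, let $\sigma(A,C)$ be
the cone generated by the vectors $e_a$ for $a\in A$ and $-e_b$ for
$b\in S\setminus C$. Let $\Sigma_\CK$ be the set of all these cones.
\end{definition}

This is the fan realising the Bier sphere of $\CK$ in \cite{JTZ}. For $g=1$, the
formula below follows from the computation of its $h$-vector in \cite{BPSZ}.

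\begin{proposition}\label{bier}
$\Sigma_\CK$ is a smooth complete fan. If $g$ is a permutation of $S$ which
preserves $\CK$, then
$$
\chi_{\Sigma_\CK}(g)=\sum_{\substack{A\in\CK\\ gA=A}}(n-2|A|).
$$
\end{proposition}
\begin{proof}
Since $C\setminus A$ is nonempty, the generators of $\sigma(A,C)$ form part of a
basis of $N$. Its faces are the cones $\sigma(A',C')$ with $A'\subseteq A$ and
$C'\supseteq C$. Represent a point of $V$ by a function $v:S\to\R$. It lies in
the relative interior of $\sigma(A,C)$ if and only if $A=\{v>c\}$ and
$C=\{v\geq c\}$ for some $c\in\R$. There is exactly one $c$ such that
$\{v>c\}\in\CK$ and $\{v\geq c\}\notin\CK$, namely the largest value of $v$ with
the second property. So the relative interiors partition $V$, which proves the
first assertion.

The cone $\sigma(A,C)$ is $g$-stable if and only if $A$ and $C$ are, and then
$V/V_{\sigma(A,C)}\cong\R^D/\R(1,\ldots,1)$, where $D=C\setminus A$. The determinant
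of $1-g$ on this space is $|D|$ if $D$ is a single cycle of $g$, and zero
otherwise. By Proposition \ref{trace}, $\chi_{\Sigma_\CK}(g)$ is therefore the sum
of $|D|$ over all pairs $(A,D)$ in which $A\in\CK$ is $g$-stable, $D$ is a cycle
disjoint from $A$, and $A\cup D\notin\CK$.

Without the last condition, the sum would be $\sum_A(n-|A|)$, over all $g$-stable
$A\in\CK$. The excluded pairs with a given union $A'\in\CK$ contribute $|A'|$ in
total. Subtracting gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(i)}]
Put $q_1=27$ and $q_2=128$. Let $S_i$ be the set of points of the projective
plane over $\bbF_{q_i}$, and let $G_i=\PGL_3(\bbF_{q_i})$. Since $3\nmid q_i-1$, the
group $G_i$ is simple. The numbers $|S_1|=757$ and $|S_2|=16513$ are coprime, and
so are $q_1^2-1=2^3\cdot7\cdot13$ and $q_2^2-1=3\cdot43\cdot127$.

Let $G=G_1\times G_2$ act on $S=S_1\times S_2$. Define $\CK$ to consist of those
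$A\subseteq S$ whose projection to $S_i$ is disjoint from some line, for both
$i=1$ and $i=2$. This family is $G$-stable. Write $\chi=\chi_{\Sigma_\CK}$.

Let $x_i\in G_i$ be a Singer cycle, that is, an element acting on $S_i$ as a
single cycle. A nonempty subset of $S$ which is stable under $x_1$, $x_2$ or
$x_1x_2$ projects onto at least one of $S_1$ and $S_2$, so it is not in $\CK$.
Proposition \ref{bier} gives
\begin{equation}\label{singer}
\chi(x_1)=\chi(x_2)=\chi(x_1x_2)=n=12\,500\,341.
\end{equation}

Next, choose a line at infinity in $S_i$, and identify its complement $B_i$ with
the field $\bbF_{q_i^2}$. Let $h_i\in G_i$ be induced by multiplication by a generator
of $\bbF_{q_i^2}^\times$. Its cycles on $S_i$ are $\{0\}$, $B_i\setminus\{0\}$
and the line at infinity. Put $h=h_1h_2$ and $B=B_1\times B_2$.

If $A\in\CK$ is $h$-stable, its projection to $S_i$ is $h_i$-stable. This projection
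cannot contain the line at infinity, because any two lines meet. Hence
$A\subseteq B$. Conversely, every subset of $B$ belongs to $\CK$. Since $q_1^2-1$ and
$q_2^2-1$ are coprime, $h$ has exactly four cycles on $B$. So there are $16$ sets $A$
to consider, of average size $|B|/2$, and
\begin{equation}\label{affine}
\chi(h)=16\,(n-q_1^2q_2^2)=16\cdot556\,405=8\,902\,480<n.
\end{equation}

Now suppose that $m\chi$ is the character of a $G$-set $\Omega$, where $m\geq1$.
The elements $x_1$ and $x_2$ commute and have coprime orders, so each is a power
of $x_1x_2$. Thus $\Omega^{x_1x_2}\subseteq\Omega^{x_i}$, and \eqref{singer} forces
$$
\Omega^{x_1}=\Omega^{x_1x_2}=\Omega^{x_2}.
$$
The two Singer cycles can be varied independently, so this set of $mn$ points
is fixed pointwise by every Singer cycle of $G_1$ and of $G_2$. These generate $G$,
because each $G_i$ is simple. Therefore $|\Omega^h|\geq mn$, contradicting
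\eqref{affine}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
Let $N=\Z[i]^2\subset V=\C^2$, and let $g(z,w)=(iz,-w)$. For $j\in\Z/8\Z$ put
$v_j=(\zeta^j,\zeta^{2j})$, where $\zeta=e^{\pi i/4}$, so that $gv_j=v_{j+2}$. These
points are the vertices of a four-dimensional cyclic polytope \cite{gale}. It is
simplicial, and its facets correspond to the four-element sets $\{j,j+1,l,l+1\}$.
Its barycentre is the origin. Move $v_1$ to a nearby rational point, and move its
$g$-orbit accordingly. A small perturbation does not change the combinatorial type of
a simplicial polytope, so the cones over the faces form a projective simplicial
fan $\Sigma$, stable under $G=\langle g\rangle$.

The two $g$-orbits of vertices are not faces, so the only $g$-stable cone is
$\{0\}$. Hence $\chi_\Sigma(g)=\det_\R(1-g)=8$.

A $g^2$-stable face is a union of pairs $\{j,j+4\}$. Its span contains the
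two-dimensional space $V^{g^2}$ only if it consists of two such pairs. These faces are
the four facets $\{j,j+1,j+4,j+5\}$, and each contributes $1$ in Proposition \ref{trace}.
So $\chi_\Sigma(g^2)=4<\chi_\Sigma(g)$, whereas $\Omega^g\subseteq\Omega^{g^2}$ for
every $G$-set $\Omega$.
\end{proof}

\section{The group $\Sym_3$}

In this section $G=\Sym_3$, $r\in G$ is a $3$-cycle, and $s$ is the transposition
$(2\,3)$. Fix $d\geq4$ and put $N=\Z^d\otimes N_0$, where $N_0=\Z^3/\Z(1,1,1)$ and $G$
permutes the generators $e_1,e_2,e_3$ of $N_0$. Then $V^r=0$, and the fixed spaces of
the three transpositions are the subspaces $\R^d\otimes e_i$, any two of which meet
only at $0$. Since $r$ stabilises no nonzero strongly convex cone,
Proposition \ref{trace} shows that
\begin{equation}\label{tracer}
\chi_\Sigma(r)=3^d
\end{equation}
for every $G$-stable complete simplicial fan $\Sigma$ in $V$.

We need two standard facts, which hold for any finite group of lattice
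automorphisms. First, a $G$-stable fan has a $G$-stable smooth refinement, given by a
projective morphism, in which no smooth cone is subdivided. This follows from
functorial resolution of singularities \cite[Theorem 3.36 and Proposition
3.9.1]{kollar}, since the actions of the torus and of $G$ lift to the resolution.
Second, any two complete $G$-stable fans have a common smooth projective $G$-stable
refinement. Indeed, the hyperplanes spanned by their codimension-one cones cut out
the normal fan of a zonotope, which one then resolves.

\begin{proposition}\label{obstruction}
Let $\Sigma$ be a smooth complete $G$-stable fan in $V$. If $K_0(X_\Sigma)$ has a
$\Z$-basis permuted by $G$, then $\chi_\Sigma(s)\geq3^d$.
\end{proposition}
\begin{proof}
Write $X=X_\Sigma$, and let $\langle E,F\rangle=\sum_j(-1)^j\dim\Ext^j(E,F)$ denote the
Euler form. The variety $P=(\bbP^2)^d$ is toric with lattice $N$, and $G$ acts on each
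factor by permutation matrices. Choose a smooth projective toric variety $Z$ with
$G$-equivariant birational toric morphisms $\pi:Z\to X$ and $\varpi:Z\to P$. For
$a\in\{0,1,2\}^d$, define the $G$-equivariant objects
$$
\CL_a=\varpi^*\CO(a_1,\ldots,a_d),\qquad E_a=R\pi_*\CL_a.
$$
Since $R\varpi_*\CO_Z=\CO_P$, we have
$\langle\CL_a,\CL_b\rangle=\prod_j\binom{b_j-a_j+2}{2}$. These numbers form a
unitriangular matrix of size $3^d$.

Let $C_a$ be the cone of the adjunction map $L\pi^*E_a\to\CL_a$, taken in the
equivariant derived category. Then
$$
\langle E_a,E_b\rangle=\langle L\pi^*E_a,\CL_b\rangle
=\langle\CL_a,\CL_b\rangle-\langle C_a,\CL_b\rangle.
$$
We claim that the last term is divisible by $3$. Represent $C_a^\vee\otimes\CL_b$ by a
bounded complex of equivariant vector bundles. It is exact over the open torus,
where $\pi$ is an isomorphism. The fixed points of $r$ on $Z$ are isolated and all lie
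in the open torus. So every local term in the holomorphic Lefschetz formula \cite{AB}
vanishes, and $r$ has trace zero on $\sum_j(-1)^j\Ext^j(C_a,\CL_b)$. A virtual
representation of $\langle r\rangle$ with this property is an integer multiple of the
regular representation, which proves the claim. Thus the matrix
$(\langle E_a,E_b\rangle)$ has rank $3^d$ modulo $3$.

Now let $\Omega$ be a basis of $K_0(X)$ permuted by $G$. The Chern character
identifies $K_0(X)\otimes\Q$ with $H^\bullet(X,\Q)$, so $\Omega$ has character
$\chi_\Sigma$. The classes $[E_a]$ are $G$-invariant, and hence are integer combinations
of the sums of the $G$-orbits in $\Omega$. An orbit which is not contained in $\Omega^r$
is permuted freely by $\langle r\rangle$. Its sum therefore has the form $(1+r+r^2)x$, and
$$
\langle(1+r+r^2)x,[E_b]\rangle=3\langle x,[E_b]\rangle.
$$
It follows that the rank of $(\langle E_a,E_b\rangle)$ modulo $3$ is at most the
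number of $G$-orbits in $\Omega^r$. But $|\Omega^r|=3^d$ by \eqref{tracer}. So every
point of $\Omega^r$ is fixed by $G$, and $\chi_\Sigma(s)=|\Omega^s|\geq3^d$.
\end{proof}

We next construct a fan which violates this inequality. Let $u_1,\ldots,u_d$ be a
basis of $\Z^d$, put $u_0=-u_1-\cdots-u_d$, and let $\Delta$ be the fan of $\bbP^d$, with
rays generated by $u_0,\ldots,u_d$. The cones $\delta\otimes e_i$, for
$\delta\in\Delta$ and $i=1,2,3$, form a smooth $G$-stable fan $\Sigma_0$. Any smooth
$G$-stable completion of $\Sigma_0$ would do for Theorem \ref{integral}(i). For part
(ii) we need some control on the size of its cones.

Give $V$ the tensor product of an inner product on $\R^d$ and a $G$-invariant one on
$N_0\otimes\R$. For $y\neq0$ in $V$, consider the open convex cone
$$
D(y)=\{v\in V\mid (v,y)>(v,gy)\text{ for all $g\in G$ with }gy\neq y\}.
$$
It contains $y$. Call a cone $\tau$ \emph{small} if $\tau\setminus\{0\}\subseteq D(y)$
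for some $y\neq0$. Subcones and $G$-translates of small cones are small.

\begin{proposition}\label{completion}
There is a smooth complete $G$-stable fan $\Sigma$, containing $\Sigma_0$ as a subfan,
all of whose cones are small.
\end{proposition}
\begin{proof}
The cones of $\Sigma_0$ are small. Indeed, if $a\in\R^d$ has positive inner product
with every point of $\delta\setminus\{0\}$, then $y=a\otimes e_i$ works for
$\delta\otimes e_i$, because $(e_i,e_j)<0$ for $j\neq i$.

Every fan is a subfan of a complete fan \cite{EI}, which we may take to be smooth,
since $\Sigma_0$ is smooth. Regard this fan, which need not be $G$-stable, as the cone
over a geometric simplicial complex whose vertices are the primitive ray generators.
We repeatedly apply the barycentric subdivision relative to $\Sigma_0$: each simplex
not belonging to $\Sigma_0$ is starred at its barycentre, in order of decreasing
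dimension.

After one step, each maximal simplex which meets $\Sigma_0$ is a join $\alpha*\beta$,
where $\alpha$ belongs to $\Sigma_0$ and $\beta$ is disjoint from it. Let $t$ be the
affine function on $\alpha*\beta$ which is $0$ on $\alpha$ and $1$ on $\beta$. Consider the
maximum of $t$ over the pieces of $\alpha*\beta$ which meet $\alpha$. Each further step
multiplies this maximum by at most $1-1/(2d)$, since the new vertices of such pieces are
barycentres of simplices having a vertex in $\alpha$. So eventually every simplex which
meets $\Sigma_0$ lies so close to a simplex of $\Sigma_0$ that it spans a small cone.
On the other simplices present at that stage, later steps are ordinary barycentric
subdivisions. By Lebesgue's lemma, their pieces also become small.

This gives a complete fan $\Sigma_1\supseteq\Sigma_0$ with small cones. The
intersections $\bigcap_{g\in G}g\tau_g$, where $\tau_g\in\Sigma_1$, form a $G$-stable
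fan with the same properties. Resolve it without subdividing any smooth cone.
\end{proof}

The next Proposition verifies Huruguen's condition \cite{huruguen} for a toric variety
to descend as a scheme. We write $U_\tau$ for the affine chart of a cone $\tau$.

\begin{proposition}\label{qproj}
Let $\Sigma$ be as in Proposition \ref{completion}, and $\tau\in\Sigma$. Over any field,
the open subset $U=\bigcup_{g\in G}U_{g\tau}$ of the toric variety of $\Sigma$ is
quasi-projective.
\end{proposition}
\begin{proof}
We first find a linear form $m$ on $V$ such that, for all $g\in G$ and all ray
generators $v$ of $\tau$,
\begin{equation}\label{support}
m(v)\geq m(gv),\text{ with equality if and only if }gv\in\tau.
\end{equation}
Choose $y$ with $\tau\setminus\{0\}\subseteq D(y)$. Its stabiliser $H$ has order $1$ or
$2$. For $g\notin H$ we have $(v,y)>(gv,y)$. Also $gv\notin\tau$, since otherwise the
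reverse inequality would hold too. If $H$ is trivial, take $m=(\,\cdot\,,y)$. If
$H=\{1,t\}$, the separation lemma gives a form $m'$, nonnegative on $\tau$ and
nonpositive on $t\tau$, whose zero set in each cone is $\tau\cap t\tau$. Then
$m=(\,\cdot\,,y)+\epsilon m'$ works for small $\epsilon>0$. Since \eqref{support} is a
finite system of rational equations and strict inequalities, we may take $m$ integral.

For each primitive ray generator $v$ in the fan of $U$, let $D_v$ be the corresponding
divisor and put $a_v=\max_{g}m(gv)$. For $g\in G$, the character $-m\circ g$ defines a
section of $\CO_U(\sum a_vD_v)$ which vanishes to order $a_v-m(gv)\geq0$ along $D_v$. By
\eqref{support}, this order is zero precisely when $v\in g\inv\tau$. So the nonvanishing
loci of these sections are the sets $U_{g\inv\tau}$, which are affine and cover $U$.
Hence the line bundle is ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
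Take $\Sigma$ as in Proposition \ref{completion}. Every $V^g$ is a union of cones, so
the action is proper. The space $V^s$ is spanned by exactly $d+1$ cones, and $s$ acts
as $-1$ on the $d$-dimensional space $V/V^s$. By Corollary \ref{proper},
$$
\chi_\Sigma(s)=(d+1)2^d<3^d.
$$
The inequality reads $80<81$ when $d=4$, and follows by induction for larger $d$.
Part (i) now follows from Proposition \ref{obstruction}.

For (ii), let $L\subset\C$ be a Galois extension of $k$ with group $G$, and let $X_L$
be the split toric variety of $\Sigma$ over $L$. Let $G$ act on $X_L$ through its
actions on both $L$ and $\Sigma$. By Proposition \ref{qproj}, each $G$-orbit of points
lies in an affine open set. So Galois descent is effective \cite[\S6.2]{BLR}, and gives
a smooth complete toric variety $Y$ over $k$ with $Y_L\cong X_L$.

Suppose that $Y$ has a full exceptional collection. By \cite[Theorem 1.3]{BDM}, this is
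equivalent to $Y_L$ having a full exceptional collection whose members are permuted, up
to isomorphism, by the Galois group. Their classes form a basis of $K_0(X_L)$ permuted
by $G$, in which the Euler form is triangular with nonzero diagonal.

The map $K_0(X_L)\to K_0(X_\Sigma)$ given by base change to $\C$ preserves the Euler form,
so it is injective. By the localisation sequence, both groups are generated by the
structure sheaves of the orbit closures, and on both sides $G$ permutes these as it
permutes the cones. So the map is a $G$-equivariant isomorphism, contradicting (i).
\end{proof}

\begin{remark}\label{nonproj}
One can see directly that $X_\Sigma$ is not projective. Otherwise, by averaging, there
would be a nonzero $G$-invariant convex function $\varphi$ on $V$, linear on each cone.
It is nonnegative, because $1+r+r^2=0$ on $V$. Put $\varphi_j=\varphi(u_j\otimes e_1)$. Then
$$
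\sum_{j\neq l}\varphi_j=\varphi(-u_l\otimes e_1)
=\varphi(u_l\otimes e_2+u_l\otimes e_3)\leq2\varphi_l.
$$
Summing over $l$ gives $d\sum\varphi_j\leq2\sum\varphi_j$, so every $\varphi_j$ vanishes.
The vectors $u_j\otimes e_i$ positively span $V$, whence $\varphi=0$, a contradiction.
\end{remark}

\section{Comparison with the positive cases}

The failure in Theorem \ref{integral} is invisible over $\Q$. In fact, for $G=\Sym_3$
the character $\chi_\Sigma$ is always a permutation character. To see this, subtract the
regular character as many times as possible, leaving $a+b\varepsilon+c\rho$, where
$\varepsilon$ is the sign character and $\rho$ is the irreducible character of degree $2$.
Then $b=0$ or $c\leq1$. By Proposition \ref{trace}, both $\chi_\Sigma(r)=a+b-c$ and
$\chi_\Sigma(s)=a-b$ are positive. In either case $a\geq b+c$, so the remainder is a sum of
copies of the permutation characters $1$, $1+\varepsilon$ and $1+\rho$.

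We now return to the general notation of Section 1. The next two results show that the
example of Theorem \ref{main}(ii) could have been neither proper nor smooth.

\begin{proposition}\label{cyclic}
If $G$ is cyclic and acts properly on the complete simplicial fan $\Sigma$, then
$\chi_\Sigma$ is a permutation character.
\end{proposition}
\begin{proof}
Let $g$ generate $G$. Since $\chi_\Sigma$ is rational-valued, M\"obius inversion gives
$$
\chi_\Sigma=\sum_{l\,\mid\,|G|}a_l\Ind_{\langle g^l\rangle}^G(1),\quad\text{where}\quad
a_l=\frac1l\sum_{j\mid l}\mu(l/j)\,\chi_\Sigma(g^j).
$$
We must show that each $a_l$ is a nonnegative integer. Put $U=V^{g^l}$. The cones of
$\Sigma$ contained in $U$ form a complete simplicial fan $\Sigma'$ in $U$, on which
$\overline G=G/\langle g^l\rangle$ acts properly. Let $F$ be the finite set of fixed
points of $g^l$ on the torus with cocharacter lattice $N/(N\cap U)$. For $j\mid l$,
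Corollary \ref{proper} gives
$$
\chi_\Sigma(g^j)=\chi_{\Sigma'}(g^j)\det(1-g^j\mid V/U)=\chi_{\Sigma'}(g^j)\,|F^{g^j}|.
$$
This is the trace of $g^j$ on the $\Q\overline G$-module
$H^\bullet(X_{\Sigma'},\Q)\otimes\Q F$. Since $\mu(l/j)$ is the sum of the primitive
$(l/j)$th roots of unity, $a_l$ is the multiplicity of a faithful linear character of
$\overline G$ in the complexification of that module.
\end{proof}

\begin{proposition}
If $G$ is a $p$-group and $\Sigma$ is smooth and complete, then $\chi_\Sigma$ is a
permutation character.
\end{proposition}
\begin{proof}
Let $\pi:Z\to X_\Sigma$ be given by a smooth projective $G$-stable refinement. Since
$\pi_*\pi^*$ is the identity on $K_0(X_\Sigma)$, this $G$-module is a direct summand of
$K_0(Z)$. The latter is a direct summand of a permutation module, by
\cite[Corollary 7.8]{MP} applied to the twist of $Z$ by a Galois extension with group
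$G$. For a $p$-group, each module $\Z_p[G/H]$ is indecomposable, because its reduction
modulo $p$ has a one-dimensional socle. So $K_0(X_\Sigma)\otimes\Z_p$ is a permutation
module, by the Krull--Schmidt theorem.
\end{proof}

Finally, Stembridge's theorem for the fan of Weyl chambers extends to every fan on which
a Weyl group acts properly. The numbers $\ell_J$ in the proof are modelled on the values
at $1$ of Stanley's local $h$-polynomials \cite{stanley}.

\begin{proposition}
If $G=W$ is generated by reflections and acts properly on the complete simplicial fan
$\Sigma$, then $\chi_\Sigma$ is a permutation character.
\end{proposition}
\begin{proof}
Let $C$ be a closed chamber and $\Pi$ its set of walls. For $I\subseteq\Pi$, let $W_I$ be
the corresponding parabolic subgroup and put $C_I=C\cap V^{W_I}$. By properness, $C_I$ is
a union of cones. Let $f_I$ be the number of these which span $V^{W_I}$, and put
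$\gamma_I(w)=\det(1-w\mid V/V^{W_I})$ for $w\in W_I$. Grouping the terms of
Proposition \ref{trace} into $W$-orbits, we obtain
\begin{equation}\label{sumind}
\chi_\Sigma=\sum_{I\subseteq\Pi}f_I\Ind_{W_I}^W(\gamma_I).
\end{equation}
For the fan of chambers of $W_J$ in $V/V^{W_J}$, the same formula gives the character
$\chi_J=\sum_{I\subseteq J}\Ind_{W_I}^{W_J}(\gamma_I)$, which is a permutation character
by \cite{stembridge}. By inclusion-exclusion,
$$
\chi_\Sigma=\sum_{J\subseteq\Pi}\ell_J\Ind_{W_J}^W(\chi_J),\quad\text{where}\quad
\ell_J=\sum_{I\supseteq J}(-1)^{|I\setminus J|}f_I.
$$

It remains to see that $\ell_J\geq0$. In suitable rational coordinates on $V^{W_J}$, the
cone $C_J$ is the product of a linear subspace and an orthant with walls indexed by
$\Pi\setminus J$. Reflecting its subdivision in the coordinate walls gives a complete
simplicial fan in $V^{W_J}$, with a proper action of $(\Z/2\Z)^{\Pi\setminus J}$. Apply
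\eqref{sumind} to this action. By Frobenius reciprocity, the term indexed by
$I\setminus J$ contains the sign character with multiplicity $(-1)^{|I\setminus J|}f_I$.
So $\ell_J$ is the multiplicity of the sign character in the cohomology of a toric
variety, and is nonnegative.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} M.~F.~Atiyah and R.~Bott, \emph{A Lefschetz fixed point formula for
elliptic complexes. II}, Ann. of Math. 88 (1968).
\bibitem{BDM} M.~R.~Ballard, A.~Duncan and P.~K.~McFaddin, \emph{On derived categories
of arithmetic toric varieties}, arXiv:1709.03574.
\bibitem{BPSZ} A.~Bj\"orner, A.~Paffenholz, J.~Sj\"ostrand and G.~M.~Ziegler,
\emph{Bier spheres and posets}, Discrete Comput. Geom. 34 (2005).
\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models},
Springer, 1990.
\bibitem{CT} A.-M.~Castravet and J.~Tevelev, \emph{Derived category of moduli of
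pointed curves. I}, Algebr. Geom. 7 (2020).
\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Amer. Math.
Soc., 2011.
\bibitem{DL} I.~Dolgachev and V.~Lunts, \emph{A character formula for the representation
of a Weyl group in the cohomology of the associated toric variety}, J. Algebra 168 (1994).
\bibitem{EI} G.~Ewald and M.-N.~Ishida, \emph{Completion of real fans and
Zariski--Riemann spaces}, Tohoku Math. J. 58 (2006).
\bibitem{fano} \emph{Fan symmetries and exceptional collections on toric Fano
varieties}, preprint, arXiv:2612.13018.
\bibitem{gale} D.~Gale, \emph{Neighborly and cyclic polytopes}, Proc. Sympos. Pure
Math. 7 (1963).
\bibitem{gui} T.~Gui, \emph{Complete simplicial fans, Stanley--Reisner rings, and
equivariant $h$-polynomials}, arXiv:2605.15061.
\bibitem{GQSX} T.~Gui, C.~Qin, K.~Shen and R.~Xiong, \emph{Permutation representations
on cohomology of toric varieties}, arXiv:2609.06597.
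\bibitem{HL} A.~Henderson and G.~Lehrer, \emph{The equivariant Euler characteristic of
real Coxeter toric varieties}, arXiv:0806.0680.
\bibitem{huruguen} M.~Huruguen, \emph{Toric varieties and spherical embeddings over an
arbitrary field}, J. Algebra 342 (2011).
\bibitem{JTZ} F.~D.~Jevti\'c, M.~Timotijevi\'c and R.~T.~\v{Z}ivaljevi\'c,
\emph{Polytopal Bier spheres and Kantorovich--Rubinstein polytopes of weighted cycles},
Discrete Comput. Geom. 65 (2021).
\bibitem{kawamata} Y.~Kawamata, \emph{Derived categories of toric varieties}, Michigan
Math. J. 54 (2006).
\bibitem{kollar} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton
Univ. Press, 2007.
\bibitem{L} G.~I.~Lehrer, \emph{Rational points and Coxeter group actions on the
cohomology of toric varieties}, Ann. Inst. Fourier 58 (2008).
\bibitem{MP} A.~S.~Merkurjev and I.~A.~Panin, \emph{$K$-theory of algebraic tori and
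toric varieties}, $K$-Theory 12 (1997).
\bibitem{procesi} C.~Procesi, \emph{The toric variety associated to Weyl chambers}, in
Mots, Herm\`es, Paris, 1990.
\bibitem{stanley} R.~P.~Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer.
Math. Soc. 5 (1992).
\bibitem{stembridge} J.~R.~Stembridge, \emph{Some permutation representations of Weyl
groups associated with the cohomology of toric varieties}, Adv. Math. 106 (1994).
\end{thebibliography}

\end{document}
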